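\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{reidslemma}{Reid's Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Small Resolutions via the Exceptional Fiber]{The Six Types of
Irreducible Small Resolutions via the Exceptional Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A simple flop on a smooth threefold $Y$ begins with a contraction
$\pi\colon Y\to X$ of one rational curve $C$ to a Gorenstein singular
point $P$. By a lemma of Reid \cite{R}, the generic hyperplane section
$X_0$ through $P$ has a rational double point, and its proper transform
$Y_0$ partially resolves that point. Katz and Morrison \cite{KM} proved
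that exactly six partial resolutions arise in this way, one for each value
$\ell=1,\dots,6$ of Koll\'ar's length.

Their proof rests on explicit simultaneous resolutions and on machine
calculations with the invariants of Weyl groups. Kawamata \cite{Kaw} found
a much shorter proof that no other partial resolution occurs, and his is
the simplest one we know of. He compares two generic sections, and observes
that the singular points of $Y_0$ which move with the hyperplane have type
$A_{\ell-1}$. Most of the work then concerns the points which do not move.
After a check of multiplicities for $\ell\le2$, six configurations in $E_7$
and $E_8$ are excluded one at a time, four of them by blowing up $Y$ once
or twice and comparing tangent cones.

In this paper we count the moving points instead. The scheme-theoretic
fiber over $P$ is an $\ell$-fold cover of $\PP^1$ with structure sheaf
$\OO\oplus\OO(-1)^{\ell-1}$, and one Euler characteristic estimate on this
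cover shows that, for every $\ell\ge2$,
\begin{center}
\emph{$Y_0$ has at least $5-\ell$ singular points of type $A_{\ell-1}$.}
\end{center}
The classification can be read off from this statement and the Dynkin
diagrams. The other singular points of $Y_0$ are never examined.

For the existence of the six types, which is not treated in \cite{Kaw},
Katz and Morrison appeal to a construction of Pinkham \cite{P} based on
semi-universal deformations and simultaneous resolution. Explicit examples
have since been given in \cite{Kar} and \cite{CDSV}, and Brown and Wemyss
\cite{BW} have recently obtained a much finer classification by
noncommutative methods. We produce the six types by blowing up two or
three curves in the product of $\PP^2$ with a disk. Thus neither half of
our proof uses simultaneous resolution.

Several ingredients are borrowed. The local calculation in
proposition~\ref{prop:points} is a form of Kawamata's observation.
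Lemma~\ref{lem:coh} is standard, as is the general method of studying
thickenings of $C$ through their cohomology; see \cite{Mo} and
\cite[Lecture 16]{CKM}. The introduction of \cite{KM} reports that
Koll\'ar privately suggested an approach to the theorem through higher
order neighborhoods, which we have not seen. The device of blowing up
points on a cuspidal cubic comes from Tyurina \cite{T}; cf.\
\cite[\S5]{KM}. The main new step is the estimate in
proposition~\ref{prop:degree}.

We state the theorem in section 1. Section 2 contains the estimate, and
section 3 turns it into a count of singular points. The theorem is deduced
in section 4, apart from the examples, which are constructed in section 5.

\section{Partial resolutions, the length, and the statement of the main
theorem.}

We work with complex analytic germs. Let $P\in X$ be an isolated
Gorenstein threefold singularity, and let $\pi\colon Y\to X$ be an
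\emph{irreducible small resolution}: $Y$ is smooth, and the exceptional
set is an irreducible curve $C$. Let $\mm$ be the ideal of $P$. Fix any
finite-dimensional vector space $W$ of functions generating $\mm$, for
instance the linear forms of an embedding. The \emph{generic hyperplane
section} is $X_0=\{f=0\}$, with $f$ in a suitable nonempty Zariski open
subset of $W$. We regard functions on $X$ as functions on $Y$. Since $\pi$
contracts no divisor, the proper transform $Y_0$ of $X_0$ is the divisor
$\{f=0\}$ on $Y$.

Like \cite{KM} and \cite{Kaw}, we start from the following result
\cite[(1.1), (1.14)]{R}, which is needed even to state the theorem.

\begin{reidslemma}
The generic hyperplane section has a rational double point at $P$. For
every hyperplane section $X_0$ with a rational double point at $P$, the
surface $Y_0$ is normal and is dominated by the minimal resolution $Z_0$
of $X_0$.
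\end{reidslemma}

The \emph{partial resolution graph} of such a section is the pair
$(\Gamma,v)$, where $\Gamma$ is the Dynkin diagram formed by the
exceptional curves of $Z_0\to X_0$, and $v$ is the vertex given by the
proper transform of $C$. The map $Z_0\to Y_0$ contracts all the other
curves. Hence the singular points of $Y_0$ correspond to the connected
components of $\Gamma-\{v\}$, and have the same types.

\begin{definition}[Koll\'ar {\cite[pp.~95, 96]{CKM}}]
Let $F\subset Y$ be the subscheme defined by $I=\mm\OO_Y$. The
\emph{length} $\ell$ is the length of $\OO_F$ at the generic point of $C$.
\end{definition}

The scheme $F$ lies on $Y_0$, and $Z_0\to Y_0$ is an isomorphism at the
generic point of $C$. By \cite[Theorem 4]{A2}, the ideal $\mm\OO_{Z_0}$
defines the fundamental cycle. So \emph{for any hyperplane section with a
rational double point, $\ell$ is the multiplicity of $v$ in the
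fundamental cycle}. These multiplicities are at most $2$ for $A_n$ and
$D_n$. For $E_6$, $E_7$ and $E_8$ they are
\begin{equation}\label{eq:mult}
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccc}1&2&3&2&1\\ &&2\end{array}
\qquad\quad
\begin{array}{cccccc}2&3&4&3&2&1\\ &&2\end{array}
\qquad\quad
\begin{array}{ccccccc}2&4&6&5&4&3&2\\ &&3\end{array}
\end{equation}
where each top row is a chain, and the lower vertex is joined to the one
above it. In particular $1\le\ell\le6$. Define $S_\ell$ by
\[
\begin{array}{|c|cccccc|}\hline
\ell&1&2&3&4&5&6\\ \hline
S_\ell&A_1&D_4&E_6&E_7&E_8&E_8\\ \hline
\end{array}
\]
The diagram $S_\ell$ has exactly one vertex $v_\ell$ of multiplicity
$\ell$. The six pairs $(S_\ell,v_\ell)$ are the \emph{primitive} partial
resolution graphs of \cite[figure 1]{KM}.

\begin{maintheorem}[Katz--Morrison]
If an isolated Gorenstein threefold singularity has an irreducible small
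resolution of length $\ell$, then the partial resolution graph of its
generic hyperplane section is $(S_\ell,v_\ell)$. Conversely, each of these
six graphs comes from the generic hyperplane section of such a
singularity.
\end{maintheorem}

\section{The exceptional fiber as a cover of the line.}

Let $I_C\subset\OO_Y$ be the ideal of the reduced curve $C$, and let
$J=I_C/I$ be the nilradical of $\OO_F$.

We first describe $F$ at a general point. By Reid's lemma, $F$ lies on a
normal surface. Away from a finite set $\Sigma\subset C$ this surface is
smooth, and $F$ is the divisor $\ell C$ on it. Enlarging $\Sigma$ if
necessary, we have at each point of $C-\Sigma$ local coordinates $x,y,z$
on $Y$ such that
\begin{equation}\label{eq:local}
I_C=(x,y),\qquad I=(x,y^\ell).
\end{equation}

\begin{lemma}\label{lem:coh}
We have $C\cong\PP^1$, $\chi(I_C/I_C^2)=4$, and
\[H^1(\OO_F)=H^0(J)=H^1(J)=0.\]
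\end{lemma}

\begin{proof}
As $X$ is Gorenstein and $\pi$ is small, $\omega_Y\cong\OO_Y$. The
Grauert--Riemenschneider theorem \cite{GR}, which says that
$R^i\pi_*\omega_Y=0$ for $i>0$, gives $R^1\pi_*\OO_Y=0$. The fibers of
$\pi$ have dimension at most one, so $R^2\pi_*$ vanishes on coherent
sheaves. Hence $R^1\pi_*$ vanishes on every coherent quotient of
$\OO_Y^{\,n}$, and in particular on $\OO_C$, $\OO_F$ and $I$.

The first of these vanishings gives $C\cong\PP^1$, and the second gives
$H^1(\OO_F)=0$. The third shows that $\OO_X/\mm\to H^0(\OO_F)$ is onto, so
$H^0(\OO_F)=\CC$. Thus $\OO_F\to\OO_C$ is an isomorphism on cohomology, and
its kernel $J$ has none. Finally, by adjunction the rank two bundle
$I_C/I_C^2$ has degree $K_Y\cdot C-\deg K_C=2$, so its Euler
characteristic is $4$.
\end{proof}

\begin{lemma}\label{lem:cover}
There is a finite morphism $p\colon F\to\PP^1$ which restricts to an
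isomorphism on $C$, and $p_*J\cong\OO(-1)^{\ell-1}$.
\end{lemma}

\begin{proof}
Choose $Q\in C$, and a function $z$ on a small neighborhood $U$ of $Q$ in
$F$ which restricts to a coordinate on $C$ centered at $Q$. Since
$H^1(\OO_F)=0$, we can write $1/z=u-h$ on $U-\{Q\}$, with $u$ holomorphic
on $F-\{Q\}$ and $h$ holomorphic on $U$. Then $1/u=z/(1+zh)$ is
holomorphic near $Q$, so $u$ defines a morphism $p\colon F\to\PP^1$. It
has degree one on $C$, because $u|_C$ has a single simple pole.

The coherent sheaf $p_*J$ has rank $\ell-1$. It is a direct sum of line
bundles and a torsion sheaf, and it has no cohomology. So all its summands
are $\OO(-1)$.
\end{proof}

\begin{proposition}\label{prop:degree}
Suppose that $\ell\ge2$, and let $M$ be the image of $I$ in $I_C/I_C^2$.
Then $M$ is a line bundle on $C$, and $\deg M\ge5-\ell$.
\end{proposition}

\begin{proof}
By \eqref{eq:local}, $M$ has rank $1$ and $p_*(J^2)$ has rank $\ell-2$.
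Being a subsheaf of a vector bundle on $C$, the sheaf $M$ is a line
bundle. The exact sequence
\[0\to M\to I_C/I_C^2\to J/J^2\to0\]
and lemma~\ref{lem:coh} give
\[\deg M+1=\chi(M)=4-\chi(J)+\chi(J^2)=4+\chi(J^2).\]
Multiplication makes $p_*(J^2)$ a quotient of $p_*J\otimes p_*J$, which by
lemma~\ref{lem:cover} is a sum of copies of $\OO(-2)$. Therefore
$H^1(p_*(J^2)\otimes\OO(1))=0$, and
\[0\le\chi\bigl(p_*(J^2)\otimes\OO(1)\bigr)=\chi(J^2)+\ell-2.\]
It follows that $\deg M=3+\chi(J^2)\ge5-\ell$.
\end{proof}

\section{Singularities of the generic partial resolution.}

\begin{proposition}\label{prop:points}
Let $f\in W$ be generic, and let $Y_0=\{f=0\}\subset Y$.
\begin{enumerate}
\item If $\ell=1$, then $Y_0$ is smooth along $C$.
\item If $\ell\ge2$, then $Y_0$ has at least $5-\ell$ singular points of
type $A_{\ell-1}$ on $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a point $Q\in C-\Sigma$, use \eqref{eq:local} to write
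\[f=ax+by^\ell.\]
The values $a(Q),b(Q)$ are the coordinates of $f$ in the two-dimensional
space $I/\mm_QI$. Since $W$ generates $I$, their vanishing is a condition
of codimension two on $f\in W$. The point $Q$ varies in a curve, so for
generic $f$ we have
\begin{equation}\label{eq:ab}
(a(Q),b(Q))\ne(0,0)\quad\text{for every }Q\in C-\Sigma.
\end{equation}

(1) If $\ell=1$, then $J=0$ by lemma~\ref{lem:cover}. So $I=I_C$, and we
may take $\Sigma=\emptyset$. Then \eqref{eq:ab} says that $df$ vanishes
nowhere on $C$.

(2) The line bundle $M$ is generated by the sections coming from $W$. By
Bertini's theorem, the section defined by a generic $f$ has $\deg M$
simple zeros, none of them in $\Sigma$. Let $Q$ be one of these. Near $Q$
the class of $x$ is a basis of $M$, and our section is $a|_C\cdot x$. So
$a|_C$ has a simple zero at $Q$, and $b(Q)\ne0$ by \eqref{eq:ab}. Hence
$x$, $y'=b^{1/\ell}y$ and $a$ are local coordinates on $Y$ at $Q$. In
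these coordinates
\[f=ax+(y')^\ell,\]
so $Y_0$ has a point of type $A_{\ell-1}$ at $Q$. By
proposition~\ref{prop:degree} there are at least $5-\ell$ such points.
\end{proof}

\section{Proof of the main theorem.}

Let $(\Gamma,v)$ be the partial resolution graph of the generic hyperplane
section. Since $v$ has multiplicity $\ell$, it suffices to show that
$\Gamma=S_\ell$. We apply proposition~\ref{prop:points}.

If $\ell=1$, then $\Gamma-\{v\}$ is empty, so $\Gamma=A_1$.

If $\ell=2$, then $\Gamma-\{v\}$ has three components of type $A_1$. No
vertex of a Dynkin diagram has more than three neighbors, so there are no
further components, and $\Gamma=D_4$.

If $\ell=3$, then $\Gamma-\{v\}$ has two components of type $A_2$, and if
$\ell=4$ it has a component of type $A_3$. Deleting a vertex of
multiplicity $3$ or $4$ from the diagrams \eqref{eq:mult} leaves the
following.
\[
\begin{array}{|c|c|c|c|}\hline
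\ell&E_6&E_7&E_8\\ \hline
3&A_1+A_2+A_2&A_1+A_5\ \text{ or }\ A_2+A_4&A_7\ \text{ or }\ A_1+E_6\\
4&\text{---}&A_1+A_2+A_3&A_1+A_6\ \text{ or }\ A_2+D_5\\ \hline
\end{array}
\]
So $\Gamma=E_6$ when $\ell=3$, and $\Gamma=E_7$ when $\ell=4$.

The multiplicities $5$ and $6$ occur only in $E_8$. This proves the first
assertion.

Given the first assertion, the converse only requires an irreducible small
resolution of each length. These are provided by
proposition~\ref{prop:exist} below. \qed

\section{Small resolutions of each length.}

\begin{proposition}\label{prop:exist}
For each $\ell=1,\dots,6$, there is an isolated Gorenstein threefold
singularity with an irreducible small resolution of length $\ell$.
\end{proposition}

This follows from Pinkham's construction \cite{P}, as in \cite{KM}. The
direct proof given here uses instead Artin's contraction theorem
\cite[Theorems 2.3 and 2.7]{A1}: a configuration of $(-2)$-curves of type
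$A$, $D$ or $E$ on a smooth projective surface can be contracted to a
rational double point on a normal projective surface.

\begin{proof}
Let $B\subset\PP^2$ be the cuspidal cubic with affine equation $y=x^3$. We
choose a line $L$, and a positive integer $n_c$ for each point $(c,c^3)$
of $L\cap B$. For $\ell=1,2,3,4,6$, let $L$ be the line $y=x$, and let
$(n_{-1},n_0,n_1)$ be respectively
\[(1,1,1),\quad(2,2,2),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).\]
For $\ell=5$, let $L$ be the line $y=3x-2$, which is simply tangent to $B$
at $c=1$ and transverse to it at $c=-2$, and let $n_1=5$ and $n_{-2}=4$.

Let $\Delta$ be a small disk with coordinate $t$; we shrink it freely. The
parametrizations
\[x=c+s+s^{n_c},\qquad y=x^3,\qquad t=s^{n_c}\]
define disjoint smooth curves $D_c\subset B\times\Delta$. Let $\bar Y$ be
the blowup of $\PP^2\times\Delta$ along these curves. It is a smooth
threefold, and the proper transform $\BB$ of $B\times\Delta$ is an
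anticanonical divisor on it. Let $C$ be the proper transform of
$L\times\{0\}$. We will contract $C$.

\medskip
\emph{The central fiber.} Put $w=y-x^3$ and $s=x-c-t$. The ideal of $D_c$
is $(w,t-s^{n_c})$, so the fiber $\bar Y_0$ over $t=0$ is the blowup of
$\PP^2$ in the ideals $(w,(x-c)^{n_c})$. Its minimal resolution is
obtained from $\PP^2$ by blowing up $n_c$ successive infinitely near
points of $B$ at each $(c,c^3)$. The first $n_c-1$ exceptional curves form
a chain of $(-2)$-curves, and $\bar Y_0$ is obtained by contracting these
chains.

The line $L$ passes through exactly three of the centers, so it becomes a
$(-2)$-curve. It meets the first curve of each chain, except at the point
of tangency, where it meets the second. Together with the chains it
therefore forms the diagram $S_\ell$, in which it is the vertex $v_\ell$.
By Artin's theorem there is a morphism $\pi_0\colon\bar Y_0\to\bar X_0$ to
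a normal projective surface which contracts only $C$, and whose partial
resolution graph is $(S_\ell,v_\ell)$. Moreover
$\BB\cdot C=-K_{\bar Y_0}\cdot C=0$ and $C\not\subset\BB$, so $C$ is
disjoint from $\BB$.

\medskip
\emph{The nearby fibers.} We claim that if $t$ is a transcendental number,
then every curve in $\bar Y_t$ meets $\BB$. This is clear for the
exceptional curves of $\bar Y_t\to\PP^2$. Any other counterexample comes
from a plane curve $G(x,y)=0$ of degree $k>0$ which meets $B$ only at the
points blown up. In particular it misses the cusp, which is at infinity,
so $y^k$ occurs in $G$. Then $G(x,x^3)$ has degree $3k$ and has no term in
$x^{3k-1}$, so its roots add up to zero. Writing $t=\tau^{60}$, each root
has the form
\[c+\zeta\tau^{60/n_c}+\tau^{60},\qquad\zeta^{n_c}=1.\]
Their sum is a polynomial in $\tau$ with algebraic coefficients, in which
the coefficient of $\tau^{60}$ is a positive integer. It cannot vanish,
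and the claim follows.

\medskip
\emph{The contraction.} Let $A$ be ample on $\bar X_0$. The rational
divisor class group of $\bar Y_0$ is spanned by the restrictions of
$\OO_{\PP^2}(1)$ and of the exceptional divisors of $\bar Y$. After
replacing $A$ by a power, we may therefore assume that $\pi_0^*A$ extends
to a line bundle $N$ on $\bar Y$. We may also assume that $A$ is very
ample and, since $\bar X_0$ has rational singularities, that
\[H^1(\bar Y_0,\pi_0^*A)=H^1(\bar X_0,A)=0.\]
By cohomology and base change, a basis of sections of $\pi_0^*A$ extends
to sections of $N$. These define a proper morphism
$\bar Y\to\PP^r\times\Delta$ extending $\pi_0$. Let
$\bar\pi\colon\bar Y\to\bar X$ be its Stein factorization, with $\bar X$
normal.

The exceptional set $E$ of $\bar\pi$ is the union of the contracted
curves. It is a closed analytic set which meets $\bar Y_0$ in $C$, so after
shrinking $\Delta$ it is disjoint from $\BB$. By the claim, its image in
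$\Delta$ is an analytic set containing no transcendental number, and is
therefore discrete. Shrinking $\Delta$ once more, we have $E=C$.

Let $\pi\colon Y\to X$ be the germ of $\bar\pi$ over $P=\bar\pi(C)$. It is
an irreducible small resolution; $P$ is singular because the exceptional
set over a smooth point would be a divisor. Since $C$ misses $\BB$, we
have $\omega_Y\cong\OO_Y$. So $\omega_X$ is trivial, and by \cite{GR} the
singularity is rational, hence Cohen--Macaulay. Thus $X$ is Gorenstein.
The hyperplane section $\{t=0\}\subset X$ is Cohen--Macaulay and smooth
away from $P$, hence normal, so it is the germ of $\bar X_0$. Its partial
resolution graph is $(S_\ell,v_\ell)$. By section 1, the length of $\pi$
is the multiplicity of $v_\ell$, which is $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} M. Artin, \emph{Some numerical criteria for contractability
of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962),
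485--496.

\bibitem{A2} M. Artin, \emph{On isolated rational singularities of
surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{BW} G. Brown and M. Wemyss, \emph{The classification of smooth
3-fold flops}, arXiv:2610.31073.

\bibitem{CKM} H. Clemens, J. Koll\'ar, and S. Mori, \emph{Higher
dimensional complex geometry}, Ast\'erisque \textbf{166} (1988).

\bibitem{CDSV} A. Collinucci, M. De Marco, A. Sangiovanni, and
R. Valandro, \emph{Flops of any length, Gopakumar--Vafa invariants and 5d
Higgs branches}, J. High Energy Phys. \textbf{08} (2022), 292.

\bibitem{GR} H. Grauert and O. Riemenschneider, \emph{Verschwindungss\"atze
f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent.
Math. \textbf{11} (1970), 263--292.

\bibitem{Kar} J. Karmazyn, \emph{The length classification of threefold
flops via noncommutative algebras}, arXiv:1709.02720.

\bibitem{KM} S. Katz and D. R. Morrison, \emph{Gorenstein threefold
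singularities with small resolutions via invariant theory for Weyl
groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530;
alg-geom/9202002.

\bibitem{Kaw} Y. Kawamata, \emph{General hyperplane sections of
nonsingular flops in dimension 3}, Math. Res. Lett. \textbf{1} (1994),
49--52; alg-geom/9310002.

\bibitem{Mo} S. Mori, \emph{Flip theorem and the existence of minimal
models for 3-folds}, J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem{P} H. Pinkham, \emph{Factorization of birational maps in
dimension 3}, Singularities, Proc. Sympos. Pure Math., vol.~40, part 2,
Amer. Math. Soc., 1983, pp.~343--371.

\bibitem{R} M. Reid, \emph{Minimal models of canonical 3-folds}, Algebraic
Varieties and Analytic Varieties, Adv. Stud. Pure Math., vol.~1,
North-Holland, 1983, pp.~131--180.

\bibitem{T} G. N. Tyurina, \emph{Resolution of singularities of flat
deformations of rational double points}, Functional Anal. Appl.
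\textbf{4} (1970), 68--73.

\end{thebibliography}

\end{document}
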